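\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}\newcommand{\Cb}{\mathcal C_b}\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\begin{document}
\title{The Neumann Problem on the Wasserstein Space: Uniqueness and Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briand, Cardaliaguet, Chaudru de Raynal and Hu associated a Neumann problem on the Wasserstein space with diffusions reflected in conditional law. They left open whether its viscosity solution is unique and whether it is classical. We answer both questions. We prove a comparison principle for degenerate second order Isaacs equations on a domain of the Wasserstein space, with nonlinear oblique boundary conditions, and deduce existence and the convergence of the particle problems. For the reflected diffusion with smooth data, we show that the solution is smooth up to the boundary, with the parabolic bound on its second derivatives, if and only if the common noise is transversal to the boundary. The reflected particle system then has a weak error of order $1/N$. Without transversality the solution need not be classical and the error can be of order $1/\sqrt N$.
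\end{abstract}
\maketitle

\section{Introduction}

This paper is about partial differential equations on a subset of the Wasserstein space, with a condition on the boundary of that subset. They appear when a diffusion is reflected in order to keep its law, rather than its path, in a given set. Reflection of this kind was introduced in \cite{BEH} for backward equations and in \cite{BCGL} for forward ones. Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH} extended it to general constraints and to a common noise, and derived the corresponding Neumann problem. Our purpose is to give this problem a theory of well-posedness and regularity.

\subsection{Outline of the paper}
\subsubsection*{The reflected equation and its Neumann problem}
Let $\cP$ be the space of probability measures on $\R^n$ with a second moment. Given $H:\cP\to\R$, put $\cO=\{H>0\}$, $\partial\cO=\{H=0\}$ and $\bO=\{H\ge0\}$. The equation of \cite{BCCH} is
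\begin{equation}\label{sde}
\begin{cases}
dX_t=b(t,X_t)\,dt+\sigma_0(t,X_t)\,dB_t+\sigma_1(t,X_t)\,dW_t+D_\mu H(\mu_t)(X_t)\,dK_t,\\
\mu_t=[X_t|W],\qquad H(\mu_t)\ge0,\qquad H(\mu_t)\,dK_t=0.
\end{cases}
\end{equation}
Here $B,W$ are independent $d$-dimensional Brownian motions, $[X_t|W]$ is the law of $X_t$ given the common noise $W$, and $K$ is continuous, nondecreasing and adapted to $W$. The associated particle system is obtained by taking $N$ copies of the first line, with independent $B^i$ and the same $W$ and $K$, and replacing $\mu_t$ by their empirical measure $\mu^N_t$.

Let $\cA$ be the generator of $\mu_t$ in the absence of reflection. The function $U(t,\mu)=\E[G(\mu_T)\mid\mu_t=\mu]$ is a viscosity solution of
\begin{equation}\label{neu}
(\partial_t+\cA)U=0\ \text{ in }\cO,\qquad \int D_\mu U\cdot D_\mu H\,d\mu=0\ \text{ on }\partial\cO,\qquad U(T,\cdot)=G .
\end{equation}
Two questions are raised in the introduction of \cite{BCCH}. Is this the only viscosity solution? Is it a classical solution, as the authors expected?

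\subsubsection*{Earlier work}
In finite dimension, the viscosity theory of Neumann problems is due to Lions \cite{Li85}, and to Ishii \cite{Is91} and Barles \cite{Ba93,Ba99} for nonlinear boundary conditions. On the whole Wasserstein space, comparison principles are available in several settings, see for instance \cite{CGKPR,DJS,BEZ,BL}. The closest to our interior equation is \cite{BEHZ}, which treats a smooth state- and law-dependent common noise on $\mathcal P_2(\R)$. Also on the whole space, smoothness of $U$ follows by differentiating the flow \cite{CM}, and it gives a weak error of order $1/N$ \cite{CST}. Optimal control under a constraint on the law is studied in \cite{Da}. To our knowledge, neither a comparison principle nor a regularity theorem was known for \eqref{neu}.

The boundary causes two difficulties. The test functions of Ishii and Barles are built by convolution in the gradient variable, which here lives in an infinite dimensional space. Moreover, the reflected flow is not twice differentiable, and a finite dimensional noise leaves \eqref{neu} degenerate in almost all directions.

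\subsubsection*{Main results}
Theorem \ref{comp} is a comparison principle for bounded semicontinuous solutions. Both the equation and the boundary condition are of Isaacs type, and the reflection may be oblique. The coefficients are Lipschitz, may be degenerate, and may depend on the state, the law and the controls. Theorem \ref{exist} deduces existence and the convergence of the $N$-particle problems. In particular the first question has a positive answer (Corollary \ref{uniq}).

The answer to the second question depends on the vector
\begin{equation}\label{Sig}
\Sigma(\mu)=\int\sigma_1^*(x)D_\mu H(\mu)(x)\,\mu(dx)\in\R^d,
\end{equation}
which is the volatility of $H(\mu_t)$. Theorem \ref{reg} states, for smooth data, that $U$ is smooth up to the boundary with second derivatives $O((T-t)^{-1/2})$ if and only if $\Sigma$ is bounded away from zero on $\partial\cO$. Thus one Brownian motion transversal to the boundary removes the singularities created by the reflection. No other nondegeneracy and no compatibility condition on $G$ are needed. Theorem \ref{weak} then gives a weak error $O(1/N)$, uniformly up to the boundary. This order is optimal. The estimates of \cite{BCCH}, which concern the strong error, deteriorate with the dimension and are slower than $N^{-1/2}$.

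For the comparison principle we replace the test function of \cite{Ba99} by an infimum of explicit functions over two auxiliary random variables, so that the boundary operator is never regularized. We then smooth the resulting transport cost with the Fourier mollifier of \cite{DT,CeD}, adapted to $\R^n$, and project on finitely many coordinates as in \cite{Li89,BEZ}. For regularity we combine a time change, a rotation of the noise and a Girsanov transformation, the three operations behind Krylov's quasiderivatives \cite{Kr,Zh}. We use them to construct nearby solutions which touch the boundary at the same instants.

We do not treat Hamiltonians which are pointwise nonlinear in $D_\mu u(x)$, nor the obstacle problem of \cite{BCCH}. The regularity results concern the linear problem \eqref{neu} only.

\subsection{Organization of this work}
Section \ref{s2} deals with viscosity solutions and Section \ref{s3} with classical solutions. The two sections are independent.

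\subsection{Notations and mathematical tools}
\subsubsection*{Notations}
The space $\cP$ carries the distance $W_2$. We write $[X]$ for the law of $X$, $\|X\|$ for its $L^2$ norm on an atomless probability space, and $\E^0$ for the expectation given the common noise. For $x\in(\R^n)^N$ we set $\mu_x=N^{-1}\sum_i\delta_{x_i}$ and $\varphi^N(x)=\varphi(\mu_x)$, and we let $\bO_N=\{H^N\ge0\}$.

\subsubsection*{Derivatives}
We use Lions's derivative $D_\mu$ \cite{CD}. A \emph{test function} is a function $\varphi(t,\mu)$ such that $\partial_t\varphi$, $D_\mu\varphi(x)$, $\partial_xD_\mu\varphi(x)$ and $D^2_{\mu\mu}\varphi(x,y)$ are jointly continuous and satisfy, for $\mu$ in bounded sets,
\[
|\partial_t\varphi|+|\partial_xD_\mu\varphi|\le C,\qquad|D_\mu\varphi|\le C(1+|x|),\qquad|D^2_{\mu\mu}\varphi|\le C(1+|x|)(1+|y|).
\]
With $\sigma=(\sigma_0,\sigma_1)$, and $\sigma_j^l$ the columns of $\sigma_j$, the generator is
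\[
\cA\varphi=\int\Big(b\cdot D_\mu\varphi+\tfrac12{\rm Tr}(\sigma\sigma^*\partial_xD_\mu\varphi)\Big)d\mu+\tfrac12\sum_l\iint D^2_{\mu\mu}\varphi(x,y)[\sigma_1^l(x),\sigma_1^l(y)]\,\mu(dx)\mu(dy).
\]
The generator $\cA^N$ of the unreflected particle system satisfies, at $\mu=\mu_x$ and for any vector field $\gamma$,
\begin{equation}\label{cons}
\cA^N\varphi^N=\cA\varphi+\frac1{2N}\sum_l\int D^2_{\mu\mu}\varphi(y,y)[\sigma_0^l(y),\sigma_0^l(y)]\,\mu(dy),\qquad\sum_i\gamma(x_i)\cdot\partial_{x_i}\varphi^N=\int\gamma\cdot D_\mu\varphi\,d\mu .
\end{equation}
Fix functions $f_j\in C_c^\infty(\R^n)$ with $\|f_j\|_{C^2}\le1$ whose span is dense in $C_0(\R^n)$. For $\mu_0\in\cP$, put
\[
\Gamma_{\mu_0}(\mu)=\sum_j2^{-j}\Big(\int f_j\,d(\mu-\mu_0)\Big)^4+\frac{r^4}{1+r^4},\qquad r=\int|x|^2d(\mu-\mu_0).
\]
This is a bounded test function which vanishes with its first two derivatives at $\mu_0$. It tends to $0$ along a sequence if and only if the sequence tends to $\mu_0$.

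\subsubsection*{The reflected equation}
We use the following results of \cite[Sections 1.3 and 3]{BCCH}. Suppose that $b,\sigma$ are deterministic, bounded, continuous, and Lipschitz in $x$. Suppose that $H$ satisfies {\bf(HH)} below, that $\iint|D^2_{\mu\mu}H|\,d\mu\,d\mu$ is bounded, and that $\int|D_\mu H|^2d\mu\ge\beta^2>0$ on $\{-\eta\le H\le0\}$ for some $\eta>0$. Then \eqref{sde} has a unique solution, which has the flow property, and $K_T$ has all exponential moments. It\^o's formula holds for $\varphi(t,\mu_t)$, with the extra term $(\int D_\mu\varphi\cdot D_\mu H\,d\mu_t)\,dK_t$. For bounded continuous $G$, the function $U$ is continuous and is a viscosity solution of \eqref{neu}.\footnote{In \cite{BCCH} both boundary inequalities are written with a minimum. The one proved there, applied to $U$ and $-U$, gives Definition \ref{def}. Its proof uses only the flow property and It\^o's formula, so it applies to our test functions.}

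\section{Viscosity solutions of the Neumann problem}\label{s2}

Let $a=(a_1,a_2)$ range over a product of two arbitrary sets, and let $\cA^a$ be the generator with coefficients $b^a(t,x,\mu)$, $\sigma^a(t,x,\mu)$. We consider
\begin{equation}\label{isaacs}
\partial_tu+\cF[u]=0\ \text{ in }(0,T)\times\cO,\qquad\cB[u]=0\ \text{ on }(0,T)\times\partial\cO,
\end{equation}
where
\[
\cF[\varphi]=\inf_{a_1}\sup_{a_2}\big\{\cA^a\varphi+f^a(t,\mu)\big\},\qquad
\cB[\varphi]=\inf_{a_1}\sup_{a_2}\Big\{\int\gamma^a(x,\mu)\cdot D_\mu\varphi\,d\mu+g^a(\mu)\Big\}.
\]
We say that {\bf(Hv)} holds if there are $L,\beta>0$, independent of $a$, with the following properties.
\begin{description}
\item[(HH)] $H$ is a bounded test function, and $\nabla H(X):=D_\mu H([X])(X)$ is bounded by $L$ and $L$-Lipschitz as a map from $L^2$ to $L^2$.
\item[(Hc)] The families $b^a,\sigma^a,f^a$ are bounded by $L$ and equicontinuous, and $b^a,\sigma^a$ are $L$-Lipschitz in $(x,\mu)$.
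\item[(Hb)] $\gamma^a$ is $L$-Lipschitz in $x$. The maps $X\mapsto\gamma^a(X,[X])\in L^2$ and $g^a$ are bounded by $L$ and $L$-Lipschitz. On $\partial\cO$ we have $\int\gamma^a\cdot D_\mu H\,d\mu\ge\beta$.
\item[(Hr)] Either $\cA^aH$ is $L$-Lipschitz in $\mu$, or the condition is the normal one: $\gamma^a=D_\mu H$ and $g^a=0$.
\end{description}

\noindent{\bf Examples.} The normal case contains the two examples of \cite{BCCH}, where $H$ is a function of the first or of the second moments. The mean reflection of \cite{BCGL} is oblique. It corresponds to $n=1$, $\gamma=1$ and $H=\tanh\int h\,d\mu$, and it is covered if $h'\ge\beta$ and $h$ has three bounded derivatives.

\begin{df}\label{def}
An upper semicontinuous $u:(0,T]\times\bO\to\R$ is a \emph{subsolution} of \eqref{isaacs} if the following holds. Whenever $\varphi$ is a test function and $u-\varphi$ has a local maximum at $(t,\mu)$ with $t<T$, either $\partial_t\varphi+\cF[\varphi]\ge0$ at this point, or $\mu\in\partial\cO$ and $\cB[\varphi]\ge0$. \emph{Supersolutions} are lower semicontinuous and satisfy the reverse inequalities at local minima. A \emph{solution} is both.
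\end{df}

\begin{thm}\label{comp}
Assume {\bf(Hv)}. If $u$ is a bounded subsolution, $v$ is a bounded supersolution and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.
\end{thm}

The \emph{particle problem} is \eqref{isaacs} on $\bO_N$, with $\cA^{a,N}$ in place of $\cA^a$ and $\sum_i\gamma^a(x_i,\mu_x)\cdot\partial_{x_i}$ in place of the integral in $\cB$. We call $u^N$ a solution with datum $G$ if it is bounded, its upper and lower semicontinuous envelopes are a viscosity subsolution and supersolution, and both equal $G^N$ at time $T$.

\begin{thm}\label{exist}
Assume {\bf(Hv)} and let $G$ be bounded and continuous on $\bO$. Then \eqref{isaacs} has a unique bounded solution $u$ with $u(T,\cdot)=G$. The particle problems have solutions $u^N$ with datum $G$, and any such solutions satisfy $u^N(t_N,x^N)\to u(t,\mu)$ whenever $(t_N,\mu_{x^N})\to(t,\mu)\in(0,T]\times\bO$.
\end{thm}

The results recalled in the introduction and Theorem \ref{comp} give at once:

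\begin{cor}\label{uniq}
Under the assumptions stated above for \eqref{sde}, $U$ is the only bounded viscosity solution of \eqref{neu}.
\end{cor}

\noindent{\bf Comments on the assumptions.} Divide $\gamma^a$ and $g^a$ by $\max(\beta,\int\gamma^a\cdot D_\mu H\,d\mu)$. This changes neither the sign of $\cB$ nor, up to the value of $L$, the bounds in {\bf(Hb)}. So we assume from now on that
\begin{equation}\label{norm}
\int\gamma^a\cdot D_\mu H\,d\mu=1\quad\text{on }\partial\cO .
\end{equation}
By {\bf(HH)}, the Hessian of $H^N$ has norm at most $L/N$. Hence $\cA^{a,N}H^N$ and, by \eqref{cons}, $\cA^aH$ are uniformly bounded. For each test function, $\cA^a\varphi$ and $\int\gamma^a\cdot D_\mu\varphi\,d\mu$ are equicontinuous in $(t,\mu)$.

\subsection{Two approximation lemmas}
We first recover compactness. Let $\chi\ge0$ be smooth, zero for $|x|\le1$ and equal to $|x|^2$ for $|x|\ge2$, and let $\chi_R=R^2\chi(\cdot/R)$. Given a compact set $\cK_0\subset\cP$, choose $R_1\ge1$ and $R_{j+1}\ge2R_j$ such that $\int\chi_{R_j}d\mu\le2^{-j}$ on $\cK_0$. For $0\le m\le\infty$ set
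\[
\psi_m=|x|^2+\sum_{j\le m}\chi_{R_j},\qquad V_m(\mu)=\log\Big(1+\int\psi_m\,d\mu\Big),\qquad V=V_\infty .
\]
With $J_m(x)=1+\#\{j\le m:R_j\le|x|\}$ we have $\psi_m\ge J_m|x|^2/2$, $|\nabla\psi_m|\le CJ_m|x|$ and $|\nabla^2\psi_m|\le CJ_m$. So $V$ is bounded on $\cK_0$ and has compact sublevel sets, and a sequence $(\mu_m)$ with $V_m(\mu_m)$ bounded is relatively compact. We have $|\gamma^a(x,\mu)|\le L(1+|x|+\int|y|\,d\mu)$, and Chebyshev's integral inequality gives $\int|y|\,d\mu\int J_m|x|\,d\mu\le\int J_m|x|^2d\mu$. Since the logarithm is concave, we obtain a constant $C_0$, independent of $m$, $N$ and $\cK_0$, such that
\begin{equation}\label{lyap}
\cA^aV_m\le C_0,\qquad\cA^{a,N}V_m^N\le C_0,\qquad\int|\gamma^a\cdot D_\mu V_m|\,d\mu\le C_0 .
\end{equation}

\begin{lem}\label{compact}
Let $u$ be a bounded subsolution, $\varphi$ a test function and $\kappa>0$. Suppose that $u-\kappa V-\varphi$ has a finite local maximum at $(t_0,\mu_0)$ with $t_0<T$. Then at this point either $\partial_t\varphi+\cF[\varphi]\ge-C_0\kappa$, or $\mu_0\in\partial\cO$ and $\cB[\varphi]\ge-C_0\kappa$. The symmetric statement holds for supersolutions.
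\end{lem}

\begin{proof}
Adding $\Gamma_{\mu_0}+(t-t_0)^2$ to $\varphi$, we may assume that the maximum is strict on a small closed ball $\mathbb B$ of $(0,T)\times\bO$.

We use a perturbation in the spirit of \cite{BoP}. Let $g_1$ be bounded and upper semicontinuous on $\mathbb B$, let $\epsilon\in(0,1)$ and $\epsilon_j=2^{-j}\epsilon$. Recursively, choose $\xi_j=(s_j,\nu_j)$ with $g_j(\xi_j)\ge\sup g_j-\epsilon_j^2$, choose $r_j\ge j$ with $\int\chi_{r_j}d\nu_j\le\epsilon_j$, and put $g_{j+1}=g_j-\epsilon_j\int\chi_{r_j}d\mu$. Then $\sup g_{j+1}\ge\sup g_j-2\epsilon_j^2$. For $i>j$ this gives $g_{j+1}(\xi_i)\ge g_i(\xi_i)\ge\sup g_j-3\epsilon_j^2$, whence $\int\chi_{r_j}d\nu_i\le3\epsilon_j$. So $(\xi_i)$ has a limit point $\xi$, and $g_j(\xi)\ge\lim_i\sup g_i$ for every $j$. Therefore $\xi$ maximizes $g_1-\int\vartheta\,d\mu$, where $\vartheta=\sum_j\epsilon_j\chi_{r_j}$. Moreover $g_1(\xi)\ge\sup g_1-\epsilon$, $|\nabla^2\vartheta|\le C\epsilon$ and $|\nabla\vartheta|\le C\epsilon|x|$.

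Apply this to $g_1=u-\kappa V_m-\varphi$ with $\epsilon=1/m$, and call $(t_m,\mu_m)$ the resulting point. The sequence $V_m(\mu_m)$ is bounded, so there are limit points. As $V_m$ increases to $V$, each of them maximizes $u-\kappa V-\varphi$ on $\mathbb B$. Thus $(t_m,\mu_m)\to(t_0,\mu_0)$. We apply Definition \ref{def} to $\varphi+\kappa V_m+\int\vartheta\,d\mu$, use \eqref{lyap}, and let $m\to\infty$.
\end{proof}

The second lemma smooths a transport cost. Fix $\ep,\delta>0$ and $\lambda\in\mathcal P_2(\R^{2n})$, and put
\begin{gather*}
c(x,y,p,z)=\frac{|x-y|^2}{4\ep}+\ep\Big|p-\frac{x-y}{2\ep}\Big|^2+\frac\delta2|x-z|^2,\\
D(\mu,\nu)=\min\big\{\E\,c(X,Y,P,Z):[X]=\mu,\ [Y]=\nu,\ [(P,Z)]=\lambda\big\}.
\end{gather*}
For a quadruple $(X,Y,P,Z)$ we write $Q=(X-Y)/\ep-P$, so that $\partial_xc=Q+\delta(X-Z)$ and $\partial_yc=-Q$.

Given coefficients $(b,\sigma)$ and $(b',\sigma')$ depending on $x$, with generators $\cA$ and $\cA'$, let $\cA^{(2)}$ be the generator of the pair $(\mu,\nu)$ driven by the same common noise. On a function $\phi(z(\mu),z(\nu))$ of finitely many test functions $z$, it is
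\begin{equation}\label{joint}
\cA^{(2)}\phi=\nabla\phi\cdot\big(\cA z(\mu),\cA'z(\nu)\big)+\tfrac12\sum_l\nabla^2\phi[e_l,e_l],\qquad e_l=\Big(\int D_\mu z\,\sigma_1^l\,d\mu,\int D_\mu z\,\sigma_1'^l\,d\nu\Big).
\end{equation}

\begin{lem}\label{smooth}
Let $\cK\subset\cP$ be compact and $R,\epsilon>0$. There is a smooth function $\tilde D\ge0$ of finitely many trigonometric moments of $\mu$ and $\nu$ with the following properties on $\cK^2$. First, $|\tilde D-D|\le\epsilon$. Second, whenever $|b|,|b'|\le R(1+|x|)$ and $|\sigma|,|\sigma'|\le R$,
\begin{equation}\label{key}
\cA^{(2)}\tilde D\le\epsilon+\sup\E\Big[Q\cdot(b(X)-b'(Y))+\delta(X-Z)\cdot b(X)+\frac{|\sigma(X)-\sigma'(Y)|^2}{2\ep}+\frac\delta2|\sigma(X)|^2\Big],
\end{equation}
where the supremum is over the $\epsilon$-optimal quadruples for $D(\mu,\nu)$.
\end{lem}

\begin{proof}
Let $k$ be large and $\varpi(x)=(k\sin(x_i/k))_{i\le n}$. On the torus $\R^n/2\pi k\mathbb Z^n$, with its uniform probability, take a Fej\'er kernel $\varrho$. We choose its degree so high that a variable $\zeta\in[-\pi k,\pi k)^n$ with density $\varrho$ has $\|\zeta\|\le1/k$. Let $E$ be the space of real trigonometric polynomials with mean zero and at most that degree. Let $w,w'$ be independent random elements of $E$, with a smooth compactly supported density, such that $1+w$ and $1+w'$ are positive. With $p=k^{-4}$, define
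\[
S_w\mu=\varpi_\sharp\big((1-p)\,\varrho*\mu+p(1+w)\big),\qquad\tilde D(\mu,\nu)=\E_{w,w'}D(S_w\mu,S_{w'}\nu).
\]
The function $\varrho*\mu-1\in E$ is linear in finitely many trigonometric moments of $\mu$. The average in $(w,w')$ is the convolution on $E^2$ of a bounded function with a smooth kernel. So $\tilde D$ has the required form.

Fix $w,w'$ and an optimal quadruple $(X',Y',P,Z)$ for $D(S_w\mu,S_{w'}\nu)$. By gluing, we may write $X'=\varpi(X+\zeta)$ if $I=1$ and $X'=\varpi(\zeta_0)$ if $I=0$. Here $X,\zeta,\zeta_0,I$ are independent, $[X]=\mu$, $\zeta_0$ has density $1+w$, and $I\in\{0,1\}$ vanishes with probability $p$. We represent $Y'$ in the same way from a variable $Y$ of law $\nu$. Second moments are uniformly integrable on $\cK$. Hence, as $k\to\infty$ and uniformly in $\mu,\nu,w,w'$,
\begin{equation}\label{close}
\|X'-X\|+\big\|(I\,\nabla\varpi(X+\zeta)-{\rm Id})(1+|X|)\big\|+\sup|\nabla^2\varpi|\to0,
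\end{equation}
and likewise for $Y$. Since $\E\,c$ is Lipschitz on bounded sets of $L^2$, for large $k$ we have $|\tilde D-D|\le\epsilon$ and $(X,Y,P,Z)$ is $\epsilon$-optimal.

Let $\xi=(\xi_0,\xi_1)\in\{-1,1\}^{2d}$ be uniform and independent of the rest. For $h>0$ set
\[
X_h=X+hb(X)+\sqrt h\,\sigma(X)\xi,\qquad Y_h=Y+hb'(Y)+\sqrt h\,\sigma'(Y)\xi,
\]
and let $\mu_h,\nu_h$ be their laws given $\xi_1$. By Taylor's formula, $\E\tilde D(\mu_h,\nu_h)-\tilde D(\mu,\nu)=h\cA^{(2)}\tilde D+o(h)$. Define $X_h',Y_h'$ like $X',Y'$, with $X_h,Y_h$ in place of $X,Y$. Given $\xi_1$, they have laws $S_w\mu_h$ and $S_{w'}\nu_h$. Hence
\[
\frac1h\big(\E D(S_w\mu_h,S_{w'}\nu_h)-D(S_w\mu,S_{w'}\nu)\big)\le\frac1h\E\big[c(X_h',Y_h',P,Z)-c(X',Y',P,Z)\big].
\]
The cost $c$ is quadratic and $\xi$ is centered, so the right-hand side is bounded uniformly in $w,w'$ and $h\le1$. Its limit as $h\to0$ is the expectation in \eqref{key} with the following changes. In $Q$ and $X-Z$, the variables $X,Y$ become $X',Y'$. The drift $b(X)$ becomes $I(\nabla\varpi\,b(X)+\frac12\nabla^2\varpi:\sigma\sigma^*(X))$ and $\sigma(X)$ becomes $I\,\nabla\varpi\,\sigma(X)$, with $\varpi$ differentiated at $X+\zeta$. The same is done for $b',\sigma'$. By \eqref{close}, these changes cost at most $\epsilon$ for large $k$. Fatou's lemma in $(w,w')$ gives \eqref{key}.
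\end{proof}

\subsection{The comparison principle}
\begin{proof}[Proof of Theorem \ref{comp}]
We treat the first case of {\bf(Hr)} in Steps 1--5 and the normal case in Step 6.

\smallskip\noindent{\bf Step 1: Choice of the parameters.}
Suppose that $u(t_0,\mu_0)>v(t_0,\mu_0)$. Build $V$ from $\cK_0=\{\mu_0\}$, put $u_\kappa=u-\kappa V$, $v_\kappa=v+\kappa V$, and
\[
\Theta(t,\mu,t',\nu)=u_\kappa(t,\mu)-v_\kappa(t',\nu)+\delta H(\mu)+\delta H(\nu)-\rho/t-\rho/t'.
\]
We fix $\rho$ small, then $\delta$ small with respect to $\rho$, then $\kappa$ small with respect to $\delta$. The function $\Theta$ is upper semicontinuous with compact superlevel sets. Its maximum $M$ on the diagonal is positive, and it is negative at diagonal points with $t=T$.

\smallskip\noindent{\bf Step 2: The penalization.}
For $Z,P\in L^2$ let
\[
\mathbf B(Z,P)=\inf_{a_1}\sup_{a_2}\big\{\E[\gamma^a(Z,[Z])\cdot P]+g^a([Z])\big\}.
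\]
Then $|\mathbf B|\le L(1+\|P\|)$, and $\mathbf B$ is $L$-Lipschitz in $P$ and $L(1+\|P\|)$-Lipschitz in $Z$. Write $s=H([Y])-H([X])$, so that $|s|\le L\|X-Y\|$. With $A=2L^2+1$, define
\[
\Phi(X,Y,P,Z)=\E\,c(X,Y,P,Z)+s\,\mathbf B(Z,P)+\frac{As^2}{2\ep}.
\]
We have $\Phi(X,X,0,X)=0$. With $P_0=(X-Y)/2\ep$, Young's inequality gives
\[
L|s|\big(1+\|P-P_0\|+\|P_0\|\big)\le\ep+\ep\|P-P_0\|^2+\frac{\|X-Y\|^2}{8\ep}+\frac{L^2s^2}\ep,
\]
and so $\Phi\ge\|X-Y\|^2/8\ep-\ep$.

Let $M_\ep\ge M$ be the supremum of $\Theta(t,[X],t',[Y])-(t-t')^2/\iota-\Phi$ over all the variables. We call \emph{almost maximizer} a point where this function is at least $M_\ep-4\ep^2$. For such points $(t,[X],t',[Y])$ stays in a fixed compact set and $(t-t')^2\le C\iota$. By equicontinuity we can choose $\iota=\iota(\ep)\le\ep$ such that, at these points, replacing $t$ by $t'$ changes $f^a$, $\cA^aH$, and $b^a,\sigma^a$ in $L^2([Y])$, by at most $\ep$.

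Below, $o(1)$ refers to $\ep\to0$ and is uniform over almost maximizers. Their limit points are diagonal, so the lower bound on $\Phi$ and the semicontinuity of $\Theta$ yield
\begin{equation}\label{std}
\|X-Y\|^2/\ep=o(1),\qquad t,t'<T\ \text{ for small }\ep .
\end{equation}
Compare an almost maximizer with the points obtained by replacing $P$ by $P_0$, or $Z$ by $X$. This gives
\[
\ep\|P-P_0\|^2\le L|s|\,\|P-P_0\|+4\ep^2,\qquad\tfrac\delta2\|X-Z\|^2\le L|s|(1+\|P\|)\|X-Z\|+4\ep^2 .
\]
Hence $\|P-P_0\|\le L|s|/\ep+2\sqrt\ep$ and $\|X-Z\|\le C(|s|(1+\|P\|)+\ep)$. Since $Q-P=2(P_0-P)$, we get $\|P\|+\|Q\|\le C\|X-Y\|/\ep+o(1)$. By \eqref{std}, $\ep(1+\|P\|)^2$ and $\|X-Z\|$ are then $o(1)$, and
\begin{equation}\label{aux}
\|Q-P\|\le2L\frac{|s|}\ep+o(1),\qquad(1+\|P\|)\big(\|X-Z\|+\|Y-Z\|\big)\le o(1)\Big(1+\frac{|s|}\ep\Big).
\end{equation}

\smallskip\noindent{\bf Step 3: Smoothing.}
Take a point where the value is at least $M_\ep-\ep^2$. Let $\lambda$ be the law of its pair $(P,Z)$, and let $m=\mathbf B(Z,P)$, which depends only on $\lambda$. With $s=H(\nu)-H(\mu)$, put
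\[
\varphi(t,\mu,t',\nu)=\tilde D(\mu,\nu)+ms+\frac{As^2}{2\ep}+\frac{(t-t')^2}\iota-\delta H(\mu)-\delta H(\nu)+\frac\rho t+\frac\rho{t'} .
\]
There is a compact set $\cK$ which contains $\mu$ and $\nu$ whenever $u_\kappa(t,\mu)-v_\kappa(t',\nu)-\varphi>0$, whatever the function $\tilde D\ge0$. We take $\tilde D$ from Lemma \ref{smooth} for this set, with $\epsilon=\ep^2$ and with $R$ large enough for $b^a,\sigma^a,\gamma^a$ on $\cK$. The maximum of $u_\kappa-v_\kappa-\varphi$ is attained and is at least $M_\ep-2\ep^2$. So at any maximum point $(t,\mu,t',\nu)$, every $\ep^2$-optimal quadruple for $D(\mu,\nu)$ is an almost maximizer and satisfies the estimates of Step 2.

\smallskip\noindent{\bf Step 4: The boundary conditions fail at maximum points.}
Suppose that $\mu\in\partial\cO$, so that $s\ge0$. Apply \eqref{key} with $b=\gamma^a(\cdot,\mu)$ and all other coefficients zero. By \eqref{norm} and \eqref{aux},
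\begin{align*}
\int\gamma^a\cdot D_\mu\varphi\,d\mu+g^a(\mu)&\le\ep^2+\sup\E\big[(Q+\delta(X-Z))\cdot\gamma^a(X,\mu)\big]+g^a(\mu)-m-\frac{As}\ep-\delta\\
&\le\E[\gamma^a(Z,[Z])\cdot P]+g^a([Z])-m+\big(2L^2+o(1)-A\big)\frac s\ep-\delta+o(1).
\end{align*}
The first two terms of the last line depend only on $a$ and $\lambda$, and their inf-sup is $m$. Thus $\cB[\varphi](\mu)\le-\delta+o(1)$.

If $\nu\in\partial\cO$, then $s\le0$. We apply \eqref{key} with $b'=\gamma^a(\cdot,\nu)$ and find
\[
-\int\gamma^a\cdot D_\nu\varphi\,d\nu+g^a(\nu)\ge-\ep^2+\inf\E[Q\cdot\gamma^a(Y,\nu)]+g^a(\nu)-m+\frac{A|s|}\ep+\delta .
\]
In the same way, $\cB[-\varphi](\nu)\ge\delta-o(1)$.

\smallskip\noindent{\bf Step 5: The interior inequalities.}
At a maximum point, let $\cA^{a,(2)}$ be the joint generator with the coefficients frozen at $(t,\mu)$ and $(t',\nu)$. By \eqref{key}, {\bf(Hc)} and Step 2,
\[
\cA^{a,(2)}\tilde D\le C\sup\Big(\|Q\|(\|X-Y\|+\ep)+\frac{\|X-Y\|^2+\ep^2}\ep+\delta\|X-Z\|\Big)+C\delta+\ep^2\le C\delta+o(1).
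\]
With $\Sigma^a$ defined as in \eqref{Sig}, the terms $ms+As^2/2\ep$ contribute
\[
\Big(m+\frac{As}\ep\Big)\big(\cA^aH(t',\nu)-\cA^aH(t,\mu)\big)+\frac A{2\ep}\big|\Sigma^a(t',\nu)-\Sigma^a(t,\mu)\big|^2 .
\]
This is $o(1)$ by {\bf(Hr)} and \eqref{std}, since $|m|\le L(1+\|P\|)$. As $\cA^aH$ is bounded, we obtain
\begin{equation}\label{int}
\sup_a\big\{\cA^{a,(2)}\varphi+f^a(t,\mu)-f^a(t',\nu)\big\}\le C\delta+o(1),
\end{equation}
where $C$ depends only on the data.

Let $z(\mu)$ be the vector formed by $H(\mu)$ and the moments entering $\tilde D$, so that $\varphi=\phi(t,z(\mu),t',z(\nu))$ with $\phi$ smooth. Set
\[
\hat u(t,z)=\max\{u_\kappa(t,\mu):z(\mu)=z\},\qquad\hat v(t,z)=\min\{v_\kappa(t,\nu):z(\nu)=z\}.
\]
Since $V$ has compact sublevel sets, $\hat u$ and $-\hat v$ are upper semicontinuous. We apply the theorem on sums \cite[Theorem 3.2]{CIL} to $\hat u-\hat v-\phi$, restricted to superlevel sets of $\hat u$ and $-\hat v$. It gives limiting jets of $\hat u$ and $\hat v$ at a maximum point, whose first order parts are the partial gradients of $\phi$ and $-\phi$. Their matrices $\mathsf X,\mathsf Y$ satisfy ${\rm diag}(\mathsf X,-\mathsf Y)\le\nabla^2\phi+\epsilon'{\rm Id}$, with $\epsilon'>0$ as small as we wish.

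The approximating jets correspond to $C^2$ functions $\phi_j$ such that $u_\kappa-\phi_j(\cdot,z(\cdot))$ has a local maximum at some $(t_j,\mu_j)$. There are similar points $(t_j',\nu_j)$ for $v_\kappa$. By compactness, a subsequence of $(t_j,\mu_j,t'_j,\nu_j)$ converges to a maximum point of $u_\kappa-v_\kappa-\varphi$. Apply Lemma \ref{compact} at these points. Since $C_0\kappa<\delta/2$, Step 4 excludes the boundary alternatives for small $\ep$ and large $j$. We let $j\to\infty$ in the two interior inequalities and subtract them. The vectors $e_l$ in \eqref{joint} are bounded uniformly in $a$, so we can take $\epsilon'$ small enough to get from \eqref{int}
\[
-2C_0\kappa\le\partial_t\varphi+\partial_{t'}\varphi+C\delta+o(1)\le-2\rho/T^2+C\delta+o(1).
\]
This contradicts the choice of $\delta$ and $\kappa$.

\smallskip\noindent{\bf Step 6: The normal case.}
We replace $\mathbf B$ and $A$ by $0$ in $\Phi$. Then Step 2 gives $\|Q-P_0\|+\|X-Z\|=o(1)$, and Step 5 does not use the Lipschitz continuity of $\cA^aH$. By {\bf(HH)},
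\[
\E[\nabla H(X)\cdot(X-Y)]\le-s+L\|X-Y\|^2,\qquad\E[\nabla H(Y)\cdot(X-Y)]\ge-s-L\|X-Y\|^2 .
\]
Now $\gamma^a$ is a bounded positive multiple of $D_\mu H$. So these inequalities and \eqref{std} give the two conclusions of Step 4.
\end{proof}

\subsection{Existence and the mean field limit}
\begin{proof}[Proof of Theorem \ref{exist}]
{\bf Step 1: Barriers.} Given $\mu_0\in\bO$ and $\epsilon>0$, choose $K_1$ such that $|G-G(\mu_0)|\le\epsilon+K_1\Gamma_{\mu_0}$ on $\bO$. Put
\[
w^\pm=G(\mu_0)\pm\big(\epsilon+K_1\Gamma_{\mu_0}+\epsilon e^{-K_2H/\epsilon}+K_3(T-t)\big).
\]
The quantities $\cA^{a,N}\Gamma_{\mu_0}^N$ and $\int\gamma^a\cdot D_\mu\Gamma_{\mu_0}d\mu$ are bounded. We choose $K_2$ and then $K_3$ large. By \eqref{norm}, $(w^+)^N$ is then a strict classical supersolution of the particle equation and of its boundary condition, for every $N$. Similarly $(w^-)^N$ is a strict classical subsolution.

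Let $\underline w$ be a bounded subsolution of the particle problem with $\underline w(T,\cdot)\le G^N$. Maximizing $\underline w-(w^+)^N-\kappa V_0^N-\kappa/t$ and letting $\kappa\to0$ shows that $\underline w\le(w^+)^N$. The symmetric statement holds for supersolutions. By Perron's method \cite[Section 4]{CIL}, the supremum of all such $\underline w$ is a solution with datum $G$. Every solution $u^N$ lies between the barriers.

\smallskip\noindent{\bf Step 2: Half-relaxed limits.} We follow the method of \cite{BP}. By {\bf(Hb)}, $\cO$ is dense in $\bO$, so each point of $\bO$ is a limit of measures $\mu_{x^N}$ with $x^N\in\bO_N$. Let $\overline u(t,\mu)$ and $\underline u(t,\mu)$ be the largest and smallest limit points of $u^N(t_N,x^N)$ as $(t_N,\mu_{x^N})\to(t,\mu)$. They are bounded and semicontinuous. By Step 1, both equal $G$ at time $T$.

We show that $\overline u$ is a subsolution. Suppose that $\overline u-\varphi$ has a maximum at $(t_0,\mu_0)$ on a small closed ball $\mathbb B$, and add $\Gamma_{\mu_0}+(t-t_0)^2$ to $\varphi$. Take a sequence $(t_N,x^N)$ realizing $\overline u(t_0,\mu_0)$, and build $V$ from the closure of $\{\mu_{x^N}\}$. Let $(s_N,y^N)$ maximize $(u^N)^*-\varphi^N-\kappa V^N$ among the points with $(s,\mu_y)\in\mathbb B$, where $(u^N)^*$ is the upper envelope. Then $V(\mu_{y^N})$ is bounded, so a subsequence of $(s_N,\mu_{y^N})$ converges to some $(s_\kappa,\nu_\kappa)$. At this point $\overline u-\varphi\ge(\overline u-\varphi)(t_0,\mu_0)-C\kappa$, and therefore $\Gamma_{\mu_0}(\nu_\kappa)+(s_\kappa-t_0)^2\le C\kappa$. For small $\kappa$ the points $(s_N,y^N)$ are thus local maxima. We write the viscosity inequality there, use \eqref{cons} and \eqref{lyap}, and let $N\to\infty$ and then $\kappa\to0$. This gives the inequality of Definition \ref{def}.

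In the same way $\underline u$ is a supersolution. Theorem \ref{comp} gives $\overline u\le\underline u$, and all the assertions follow.
\end{proof}

\section{Classical solutions of the Neumann problem}\label{s3}

We return to \eqref{sde} and \eqref{neu}. Let $\Cb^0$ be the space of bounded continuous functions $\Phi(y,\mu)$, where $y$ ranges over an open box of some $\R^m$, $m\ge0$. We say that $\Phi\in\Cb^{k+1}$ if $\Phi\in\Cb^0$, $\partial_y\Phi\in\Cb^k$, and $D_\mu\Phi(y,\mu)(x)$ belongs to $\Cb^k$ as a function of $((y,x),\mu)$. The intersection $\Cb^\infty$ is a Fr\'echet space. A function defined for $\mu\in\bO$ is called \emph{smooth} if, for every $k$, it is the restriction of a function in $\Cb^k$. In this section we assume:
\begin{description}
\item[(Hs)] $b,\sigma_0,\sigma_1$ depend on $x$ only and belong to $C_b^\infty(\R^n)$. Moreover $H\in\Cb^\infty$, and there are $\beta,\eta>0$ such that $\int|D_\mu H|^2d\mu\ge\beta^2$ on $\{|H|\le4\eta\}$.
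\end{description}

\begin{thm}\label{reg}
Under {\bf(Hs)}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The common noise is transversal to the boundary: $\inf_{\partial\cO}|\Sigma|>0$.
\item[(ii)] For every $G\in\Cb^\infty$, the function $U$ is smooth on $[0,T']\times\bO$ for each $T'<T$, satisfies \eqref{neu} pointwise, and
\begin{equation}\label{bound}
|D_\mu U|+|\partial_xD_\mu U|+|D^2_{\mu\mu}U|\le C(T-t)^{-1/2}\quad\text{on }[0,T)\times\bO .
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{weak}
Assume {\bf(Hs)} and {\rm(i)}, and let $G\in\Cb^\infty$. There is a constant $C$ such that, for all $N\ge1$, $t\in[0,T]$ and $x\in\bO_N$, the particle system started from $x$ at time $t$ satisfies
\[
\big|\E\,G(\mu^N_T)-U(t,\mu_x)\big|\le C\sqrt{T-t}\,/N .
\]
\end{thm}

\noindent{\bf Examples.} Take $n=d=1$, $H=\tanh m(\mu)$ and $G=g(m(\mu))$, where $m(\mu)$ is the mean. Let $b$ and $\sigma_1$ be constant and $\sigma_0=1$. Then $m(\mu_t)$ is a Brownian motion with drift $b$ and variance $\sigma_1^2$, reflected at $0$. So is $m(\mu_t^N)$, with variance $\sigma_1^2+1/N$.

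If $\sigma_1=0$ and $b=-1$, then $U=g((m(\mu)-T+t)^+)$. When $g'(0)=0\ne g''(0)$, this function is not twice differentiable, although $G$ is smooth and satisfies the Neumann condition. So \eqref{neu} has no classical solution in general.

If $b=0$, $g=\tanh$ and the initial mean is $0$, the weak error is
\[
\E\,g\big((\sigma_1^2+1/N)^{1/2}|W_T|\big)-\E\,g(|\sigma_1W_T|).
\]
Its exact order is $1/N$ if $\sigma_1\neq0$, and $N^{-1/2}$ if $\sigma_1=0$.

\smallskip
We use the following notation. Let $\gamma\in\Cb^\infty$ be a vector field equal to $D_\mu H/\int|D_\mu H|^2d\mu$ on $\{|H|\le3\eta\}$, and let
\[
\cN\varphi=\int\gamma\cdot D_\mu\varphi\,d\mu,\qquad\cL=\partial_t+\cA .
\]
Let $\Psi_h$ be the flow on $\cP$ of the equation $\dot X=\gamma(X,[X])$. In $\{|H|\le3\eta\}$ we have $\cN H=1$, so $H$ increases at unit speed along the flow. After multiplying $dK$ by a bounded factor, the reflection term of \eqref{sde} is $\gamma\,dK$, and
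\begin{equation}\label{dH}
dH(\mu_t)=\cA H(\mu_t)\,dt+\Sigma(\mu_t)\cdot dW_t+dK_t .
\end{equation}
A measure with small $|H(\mu)|$ is within distance $C|H(\mu)|$ of $\partial\cO$, and $\Sigma$ is Lipschitz. So under (i) we may decrease $\eta$ and assume that $|\Sigma|$ is bounded below on $\{|H|\le4\eta\}$. Finally, $\chi_1$ is a smooth function equal to $1$ on $[-2\eta,2\eta]$ and supported in $(-3\eta,3\eta)$.

\subsection{Smooth functions and smooth flows}
We measure smoothness on empirical measures, as in \cite{GM}. Let $\theta=(y,x)\in\R^m\times(\R^n)^N$. For a multi-index $\alpha$, let $I(\alpha)$ be the set of $i$ such that $\partial^\alpha$ differentiates in $x_i$. We say that functions $Y(\theta)$ and $X^1(\theta),\dots,X^N(\theta)$ satisfy \emph{graded bounds} if, for $\alpha\ne0$ and with constants independent of $N$,
\begin{equation}\label{graded}
|\partial^\alpha Y|\le C_{|\alpha|}N^{-|I(\alpha)|},\qquad|\partial^\alpha X^i|\le C_{|\alpha|}N^{-|I(\alpha)\setminus\{i\}|}.
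\end{equation}
For random functions these bounds are required in every $L^p$, $p<\infty$.

\begin{lem}\label{symb}
{\rm(a)} Let $Y,X^i$ satisfy \eqref{graded}, with $Y$ measurable with respect to $W$. Let $\mu^\theta=N^{-1}\sum_i[X^i(\theta)|W]$ and $\Phi\in\Cb^\infty$. Then $\Phi(Y,\mu^\theta)$ satisfies the first bound in \eqref{graded}, and $\Phi(X^i,Y,\mu^\theta)$ satisfies the second.

{\rm(b)} If $\Phi\in\Cb^0$ and the functions $\Phi(y,\mu_x)$ satisfy the first bound, then $\Phi\in\Cb^\infty$. Each of its norms is controlled by $\sup|\Phi|$ and finitely many $C_k$.
\end{lem}

\begin{proof}
(a) By the chain rule, $\partial^\alpha\Phi(Y,\mu^\theta)$ is a sum of boundedly many terms. Each is an average over $(i_1,\dots,i_k)\in\{1,\dots,N\}^k$ of a conditional expectation. The integrand is a bounded factor times derivatives of $Y$ and of copies of $X^{i_1},\dots,X^{i_k}$, whose orders add up to $\alpha$. By H\"older's inequality it is $O(N^{-|I(\alpha)\setminus\{i_1,\dots,i_k\}|})$. The proportion of $k$-tuples containing $l$ given indices is $O(N^{-l})$, which gives the bound. For $\Phi(X^i,Y,\mu^\theta)$, remove $i$ from $I(\alpha)$ throughout.

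(b) By symmetry, $N\partial_{x_1}\Phi^N(y,x)$ is unchanged when every particle is repeated the same number of times. It is therefore a function $g(y,x_1,\mu_x)$ which does not depend on $N$. Its derivatives in $y$ and $x_1$ are $O(1)$, and those in $x_j$, $j\ne1$, are $O(1/N)$. Comparing two configurations after many repetitions, we see that $g$ is Lipschitz in $(y,x_1,\mu)$. It extends to all $(y,x_1,\mu)$ by density. The identity
\[
\Phi(y,[X_1])-\Phi(y,[X_0])=\int_0^1\E\big[g(y,X_s,[X_s])\cdot(X_1-X_0)\big]ds,\qquad X_s=X_0+s(X_1-X_0),
\]
holds when $[(X_0,X_1)]$ is an empirical measure, hence always. So $D_\mu\Phi=g$.

Next, $g(y,z,\mu_x)$ is the limit as $k\to\infty$ of $(kN+1)\partial_z\Phi^{kN+1}$, evaluated at $z$ followed by $k$ copies of $x$. A derivative in $x_j$ is a sum over the copies of $x_j$, and $O(k^q)$ of its terms involve $q$ distinct copies. So these functions satisfy the first bound in \eqref{graded}, with parameter $(y,z)$, uniformly in $k$. Thus $g$ satisfies the hypothesis of (b). So does $\partial_y\Phi$, which extends by density in the same way. We conclude by induction.
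\end{proof}

\begin{lem}\label{flow}
Let $K$ be continuous, nondecreasing and adapted to $W$, with all exponential moments on $[0,S]$. Consider a system of SDEs for $X^1,\dots,X^N$ and $Y$, with $\mu_s=N^{-1}\sum_i[X^i_s|W]$. The process $X^i$ is driven by $ds,dK,dW,dB$, with coefficients depending on $(X^i,Y,\mu)$. The process $Y$ is driven by $ds,dK,dW$, with coefficients depending on $(Y,\mu)$. Assume that the coefficients are progressively measurable with respect to $W$ and bounded in $\Cb^\infty$ uniformly in $(s,\omega)$. If the initial values are deterministic and satisfy \eqref{graded}, then the solution is smooth in $\theta$ and satisfies \eqref{graded} in every $L^p(\Omega;C[0,S])$.
\end{lem}

\begin{proof}
Existence, uniqueness and differentiability follow from Picard iteration and difference quotients, as in \cite{CM}, in norms weighted by $e^{-C(s+K_s)}$. The weights are removed by H\"older's inequality.

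We prove the bounds by induction on $|\alpha|$. Let $J^i=N^{|I(\alpha)\setminus\{i\}|}\partial^\alpha X^i$ and $J=N^{|I(\alpha)|}\partial^\alpha Y$. They solve linear equations. The source terms contain only lower order derivatives, so they are bounded in all $L^p$ by the proof of Lemma \ref{symb}(a). The linear terms are bounded by a multiple of $|J^i|+|J|+\bar J$ in the equation for $J^i$, and of $|J|+\bar J$ in the equation for $J$, where
\[
\bar J=\sum_{j\in I(\alpha)}\E^0|J^j|+\frac1N\sum_{j\notin I(\alpha)}\E^0|J^j| .
\]
For even $p$, It\^o's formula therefore gives a closed Gronwall inequality, with respect to $ds+dK$, for
\[
|J|^p+\sum_{j\in I(\alpha)}\E^0|J^j|^p+\frac1N\sum_{j\notin I(\alpha)}\E^0|J^j|^p .
\]
Its constants do not depend on $N$. This bounds $J$ and $\bar J$, and then each $J^i$. The Burkholder--Davis--Gundy inequality gives the bounds for the supremum in time.
\end{proof}

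In particular, the positions of the particles of $\Psi_{h-H(\mu_x)}\mu_x$ satisfy graded bounds in $(h,x)$ for bounded $h$. By Lemma \ref{symb}, the map $\Phi\mapsto\Phi(\Psi_{h-H(\mu)}\mu)$ is continuous from $\Cb^\infty$ to the functions of $(h,\mu)$ of class $\Cb^\infty$.

\subsection{The problem with a source term}
\begin{prop}\label{source}
Assume {\rm(i)}. Let $f(t,\mu)\in\Cb^\infty$ vanish for $t\ge T$, and put
\[
u_f(t,\mu)=\E\Big[\int_t^\infty f(s,\mu_s)\,ds\,\Big|\,\mu_t=\mu\Big],\qquad t>-1,\ \mu\in\bO .
\]
Then $u_f$ has an extension in $\Cb^\infty$ which depends linearly and continuously on $f$. It satisfies $\cL u_f+f=0$ on $\bO$ and $\cN u_f=0$ on $\partial\cO$.
\end{prop}

\begin{proof}
Write $u=u_f$. It is bounded and continuous, and it vanishes for $t\ge T$.

\smallskip\noindent{\bf Step 1: A martingale property.}
By the flow property, $u(t,\mu_t)+\int^tf(s,\mu_s)\,ds$ is a martingale along the solution of \eqref{sde}. We need this in a slightly larger setting. Let $W$ be a Brownian motion for a filtration $(\mathcal G_t)$, with $(X_0,B)$ independent of $\mathcal G_\infty$. Let $(X,K)$ solve \eqref{sde} up to a $\mathcal G$-stopping time, with $K$ adapted to $\mathcal G$ and the conditional laws taken given $\mathcal G_\infty$. Let $(X',K')$ be the strong solution with the same data. When $H(\mu_t)=0\le H(\mu_t')$, we have
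\[
\E^0[(X_t-X_t')\cdot D_\mu H(\mu_t)(X_t)]\le C\,\E^0|X_t-X_t'|^2,
\]
and symmetrically. So for large $C$, the process $e^{-C(t+K_t+K'_t)}\E^0|X_t-X_t'|^2$ is a nonnegative local supermartingale starting from $0$. Hence $X=X'$, and the martingale property holds for $(X,K)$ up to the stopping time.

\smallskip\noindent{\bf Step 2: Solutions with the same contact set.}
Let $\theta=(t,x)$, and let $\mu^\theta$ be the empirical measure of points $X^i_0(\theta)$ in one of two situations:
\begin{enumerate}
\item[(A)] $\mu^\theta=\Psi_{h_0-H(\mu_x)}\mu_x$, where $h_0\in[0,\eta]$ is fixed and $|H(\mu_x)|<3\eta$;
\item[(B)] $\mu^\theta=\mu_x$, where $H(\mu_x)>\epsilon$ for a fixed $\epsilon>0$.
\end{enumerate}
Fix $\theta^0$. In both cases $H(\mu^\theta)=e^{r_0(\theta)}H(\mu^{\theta^0})$, where $r_0(\theta^0)=0$ and $r_0$ satisfies graded bounds. In case (A), $r_0=0$.

Let $(\mu^0_s,K_s)_{s\ge0}$ be the solution of \eqref{sde} started from $\mu^{\theta^0}$. Put $h_s=H(\mu_s^0)$, $\Sigma^0_s=\Sigma(\mu^0_s)$ and $\beta^0_s=\cA H(\mu_s^0)$. We construct a process $\mu_s$ started from $\mu^\theta$, smooth in $\theta$, such that $H(\mu_s)=e^{r_s}h_s$.

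Let $\chi_2:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$, and write $\chi=\chi_2(h_s)$. For $(r,\mu)$ with $|r|+|\Sigma(\mu)-\Sigma^0_s|$ small, set
\[
v=(1-\chi)\Sigma(\mu)+\chi e^r\Sigma^0_s .
\]
If $h_s\ge2\eta$, let $\lambda=1$ and $R={\rm Id}$. Otherwise $\Sigma(\mu)$ and $v$ are close to $\Sigma^0_s$, which is bounded away from $0$. With $e=\Sigma(\mu)/|\Sigma(\mu)|$ and $e'=v/|v|$, we then let
\[
\lambda=\frac{|v|}{|\Sigma(\mu)|},\qquad R^*=\lambda\Big({\rm Id}-\frac{(e+e')(e+e')^*}{1+e\cdot e'}+2e'e^*\Big).
\]
The matrix in brackets is a rotation which sends $e$ to $e'$. In both cases $RR^*=\lambda^2{\rm Id}$ and $R^*\Sigma(\mu)=v$. Further set
\begin{gather*}
\pi=\frac{1-\chi}{h_s}\big(e^{-r}\Sigma(\mu)-\Sigma^0_s\big),\qquad\Delta=\lambda^2\cA H(\mu)-e^r\big(\beta^0_s+\tfrac12h_s|\pi|^2+\Sigma_s^0\cdot\pi\big),\\
q=-\chi\Delta\frac v{|v|^2},\qquad k=\frac{1-\chi}{h_s}e^{-r}\Delta ,
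\end{gather*}
where a term with a vanishing factor $\chi$ or $1-\chi$ is zero. These definitions give
\begin{equation}\label{match}
v=e^r(\Sigma^0_s+h_s\pi),\qquad\Delta+v\cdot q=e^rh_sk .
\end{equation}
We extend these functions to all $(r,\mu)$ by truncating $r$ and $\Sigma(\mu)-\Sigma^0_s$ smoothly, without changing them when they are at most $c_0$. For a small $c_0\le\eta$, they are bounded in $\Cb^\infty$ uniformly in $(s,\omega)$, and $1/2\le\lambda\le2$.

On $[0,S]$, with $S=4(T+1)$, consider the system
\begin{align*}
dX^i&=\lambda^2b(X^i)\,ds+\lambda\sigma_0(X^i)\,dB+\sigma_1(X^i)R\,(dW+q\,ds)+e^r\gamma(X^i,\mu_s)\,dK,\\
d\mathbf t&=\lambda^2ds,\qquad dr=\pi\cdot dW+k\,ds,\qquad d\ell=-q\cdot dW-\tfrac12|q|^2ds .
\end{align*}
Here $\mu_s=N^{-1}\sum_i[X_s^i|W]$, the factor $e^r$ is truncated as above, and the initial values are $X_0^i(\theta)$, $t$, $r_0(\theta)$ and $0$. Lemma \ref{flow} applies. At $\theta=\theta^0$ the solution is the reference process, with $r=\ell=0$. Define
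\[
\varsigma=S\wedge\inf\big\{s:|r_s|+|\Sigma(\mu_s)-\Sigma^0_s|+|H(\mu_s)-h_s|\ge c_0\big\}.
\]
By Lemma \ref{flow} and Markov's inequality, $\mathbb P(\varsigma<S)\le C_{p,N}|\theta-\theta^0|^p$ for every $p$.

Before $\varsigma$ we have $\cN H(\mu_s)=1$ on the support of $dK$. So It\^o's formula and \eqref{dH} give
\begin{align*}
dH(\mu_s)&=\big(\lambda^2\cA H(\mu_s)+v\cdot q\big)ds+v\cdot dW+e^rdK,\\
d(e^rh)&=e^r\big(\beta^0+hk+\tfrac12h|\pi|^2+\Sigma^0\cdot\pi\big)ds+e^r(\Sigma^0+h\pi)\cdot dW+e^rdK .
\end{align*}
These agree by \eqref{match}. Hence $H(\mu_s)=e^{r_s}h_s$ on $[0,\varsigma]$. In particular $H(\mu_s)\ge0$, and $dK$ is carried by $\{H(\mu_s)=0\}$.

\smallskip\noindent{\bf Step 3: Derivatives along the level sets and in the interior.}
Change the probability by the density $e^{\ell_S}$, which depends on $W$ only and so does not affect the conditional laws. In the clock $\mathbf t$, the process $\int R(dW+q\,ds)$ is a Brownian motion. Given $W$, so is $\int\lambda\,dB$, which is therefore independent of $W$. Choose the index $i$ uniformly at random. By Step 2, in the clock $\mathbf t$ and up to $\mathbf t_\varsigma$, the process $X^i$ then solves \eqref{sde} in the sense of Step 1. Since $\mathbf t_S\ge T$, we obtain for every $p$
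\begin{align*}
u(t,\mu^\theta)&=\E\Big[e^{\ell_S}\Big(\int_0^\varsigma\lambda^2f(\mathbf t_s,\mu_s)\,ds+u(\mathbf t_\varsigma,\mu_\varsigma)\Big)\Big]\\
&=\E\Big[e^{\ell_S}\int_0^S\lambda^2f(\mathbf t_s,\mu_s)\,ds\Big]+O(|\theta-\theta^0|^p).
\end{align*}
By Lemmas \ref{symb} and \ref{flow}, the last expectation is smooth in $\theta$ and satisfies graded bounds. Each of these bounds is controlled by a norm of $f$.

So, for fixed $N$, the function $u(t,\mu^\theta)$ has Taylor expansions of all orders at every $\theta^0$, with locally uniform remainders. The derivatives of its mollifications are then locally bounded, so it is smooth. Its derivatives are the Taylor coefficients just found, so it satisfies graded bounds. Lemma \ref{symb}(b) now gives two conclusions. From (B), $\zeta(H)u\in\Cb^\infty$ for every $\zeta\in C_b^\infty(\R)$ supported in $(0,\infty)$ and vanishing near $0$. From (A), the functions
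\[
w(h)=w(h,t,\mu):=\chi_1(H(\mu))\,u\big(t,\Psi_{h-H(\mu)}\mu\big),\qquad0\le h\le\eta,
\]
are bounded in $\Cb^\infty$, \emph{uniformly in $h$}.

\smallskip\noindent{\bf Step 4: Normal derivatives.}
By the first conclusion, $h\mapsto w(h)\in\Cb^\infty$ is smooth for $h>0$. By It\^o's formula and Step 1, $\cL u+f=0$ in $\cO$. For a smooth function $\omega(h,t,\mu)$, the chain rule reads
\begin{equation}\label{chain}
\cL\big[\omega(H(\mu),t,\mu)\big]=\big(\tfrac12|\Sigma|^2\partial_h^2\omega+\cD\partial_h\omega+\cL\omega\big)\big|_{h=H(\mu)},\qquad\cD\omega=(\cA H)\,\omega+\Sigma\cdot\int\sigma_1^*D_\mu\omega\,d\mu .
\end{equation}
On the right, $\cD$ and $\cL$ act at fixed $h$, and they are continuous on $\Cb^\infty$.

We have $u=w(H(\mu),t,\mu)$ on $\{0\le H\le\eta\}$. Moreover, if $|H(\mu)|<3\eta$ and $\mu'=\Psi_{h-H(\mu)}\mu$, then $w(\cdot,t,\mu)=\chi_1(H(\mu))\,w(\cdot,t,\mu')$. Writing the equation at $\mu'$ therefore gives, for $0<h<\eta$,
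\begin{equation}\label{ode}
\partial_h^2w=\mathcal R_h\big(\cD\partial_hw+\cL w+f\big),\qquad\mathcal R_h\Phi(t,\mu)=-\chi_1(H(\mu))\,\frac{2\Phi}{|\Sigma|^2}\big(t,\Psi_{h-H(\mu)}\mu\big).
\end{equation}
The operators $\mathcal R_h$ and all their derivatives in $h$ are continuous on $\Cb^\infty$, uniformly in $h\in[0,\eta]$. Hence
\[
\partial_h\big(\partial_hw-\mathcal R_h\cD w\big)=-(\partial_h\mathcal R_h)\cD w+\mathcal R_h(\cL w+f)
\]
is bounded in $\Cb^\infty$ on $(0,\eta)$. Integrating from $\eta/2$, we see that $\partial_hw$ is bounded in $\Cb^\infty$. Differentiating \eqref{ode} then bounds all the $\partial_h^jw$. We extend $w$ to $h<0$ by Seeley's operator \cite{Se}, substitute $h=H(\mu)$, and patch the result with $u$ in the interior. This is the required extension. All the estimates are linear in $f$.

\smallskip\noindent{\bf Step 5: The boundary condition.}
By continuity, $\cL u+f=0$ on $\bO$. It\^o's formula and Step 1 show that $\int\cN u(s,\mu_s)\,dK_s$ is a continuous martingale of finite variation, so it vanishes. Start from a point of $\partial\cO$. Since $\Sigma\neq0$ there, $\int\cA H\,ds+\int\Sigma\cdot dW$ takes negative values immediately. By \eqref{dH}, $K$ increases immediately. Hence $\cN u=0$ at the starting point.
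\end{proof}

\subsection{The terminal layer and the weak error}
\begin{proof}[Proof of Theorem \ref{reg}]
Assume (i). In general $G$ does not satisfy the Neumann condition, so we first remove a boundary layer.

\smallskip\noindent{\bf Step 1: The profiles.}
Let $\mathcal S$ be the space of Schwartz functions $F(z,\mu)$ of $z\in\R$ with values in $\Cb^\infty$. Let $a\in\Cb^\infty$ be bounded below by a positive constant and equal to $|\Sigma|^2$ on $\{|H|\le3\eta\}$. We claim that, for $j\ge1$, $F_*\in\mathcal S$ and $c\in\Cb^\infty$, there is $F\in\mathcal S$ with
\begin{equation}\label{prof}
aF''+zF'-jF=F_*\ \text{ for }z\ge0,\qquad F'(0)=c,
\end{equation}
where primes are derivatives in $z$. Rescaling $z$ by $\sqrt{a(\mu)}$ reduces the claim to $a=1$. The Fourier transform
\[
\hat F(\xi)=-\int_0^1s^je^{-(1-s^2)\xi^2/2}\hat F_*(s\xi)\,ds
\]
defines a solution of the equation in $\mathcal S$. The function $\int_0^\infty y^je^{-(z+y)^2/2}dy$ solves the homogeneous equation, decays rapidly as $z\to+\infty$, and has a nonzero derivative at $0$. We add a multiple of it, cut off for $z<-1$, to obtain the boundary condition.

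Put $F_{-1}=F_0=0$. Let $G_{2j}=\cA^jG/j!$ and $G_{2j+1}=0$. For $j\ge1$, define $F_j$ by \eqref{prof} with
\[
F_*=-2\big(\cD F_{j-1}'+\cA F_{j-2}\big),\qquad c=-\cN F_{j-1}(0,\cdot)-\cN G_{j-1}.
\]

\smallskip\noindent{\bf Step 2: Proof of (ii).}
With $\tau=\sqrt{T-t}$ and $k\ge1$, set
\[
U_k=\sum_{j=0}^{2k}\tau^jG_j+\chi_1(H)\Big(\sum_{j=1}^{2k+1}\tau^jF_j(H/\tau,\mu)-\tau^{2k+1}H\,\cN F_{2k+1}(0,\mu)\Big).
\]
By \eqref{chain}, for $F\in\mathcal S$ and at $z=H/\tau$,
\[
\cL\big[\tau^jF(H/\tau,\mu)\big]=\tfrac12\tau^{j-2}\big(|\Sigma|^2F''+zF'-jF\big)+\tau^{j-1}\cD F'+\tau^j\cA F .
\]
On $\partial\cO$, we also have $\cN[\tau^jF(H/\tau,\mu)]=\tau^{j-1}F'(0)+\tau^j\cN F(0)$. The choice of the $F_j$ therefore gives $\cN U_k=0$ on $\partial\cO$. It also gives $\cL U_k=f_k$ on $\bO$, where $f_k$ is a finite sum of terms of two kinds. Those of the first kind are $\tau^jF(H/\tau,\mu)$ or $\tau^j\Phi(\mu)$, with $j\ge2k-1$, $F\in\mathcal S$ and $\Phi\in\Cb^\infty$. Those of the second kind contain a profile and a derivative of $\chi_1$. They are supported in $\{|H|\ge2\eta\}$, so they vanish to infinite order at $\tau=0$.

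Extend $f_k$ by zero for $t\ge T$. Each derivative costs at most a factor $\tau^{-2}$. So, by cutting off near $t=T$, we can approximate $f_k$ in $\Cb^{k-1}$ by functions of $\Cb^\infty$ which vanish for $t\ge T$. Let $m\ge2$. By Proposition \ref{source}, for $k$ large enough $u_{f_k}$ has an extension in $\Cb^m$, and it satisfies $\cL u_{f_k}=-f_k$ and the Neumann condition.

Since $U_k\to G$ uniformly as $t\to T$, It\^o's formula applied to $U_k$ gives $U=U_k+u_{f_k}$. Thus $U$ is smooth for $t\le T'<T$ and solves \eqref{neu}. The only term with unbounded second derivatives in $\mu$ is $\tau F_1(H/\tau,\mu)$, and these are $O(1/\tau)$. This proves \eqref{bound}.

\smallskip\noindent{\bf Step 3: (ii) implies (i).}
Take $G=H$, $\mu_0\in\partial\cO$ and $t=T-\delta$ with $\delta$ small. Start \eqref{sde} from $\mu_0$ at time $t$. By \eqref{dH} and Skorokhod's formula, both $K_s-K_t$ and $H(\mu_s)$ are at most twice the maximum of $|\int_t^\cdot\cA H\,dr+\int_t^\cdot\Sigma\cdot dW|$ on $[t,T]$. It follows first that $\E\,W_2^2(\mu_s,\mu_0)\le C\delta$, and then, as $\Sigma$ is Lipschitz, that
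\[
U(t,\mu_0)\le C|\Sigma(\mu_0)|\sqrt\delta+C\delta .
\]
For $0\le h\le\eta$, \eqref{dH} also gives $U(t,\Psi_h\mu_0)\ge h-C\delta$. On the other hand, the Neumann condition and \eqref{bound} give $U(t,\Psi_h\mu_0)\le U(t,\mu_0)+C_1h^2/\sqrt\delta$. Take $h=\sqrt\delta/2C_1$, divide by $\sqrt\delta$ and let $\delta\to0$. We obtain $|\Sigma(\mu_0)|\ge1/(4CC_1)$, where the constants do not depend on $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Apply It\^o's formula to $U(s,\mu^N_s)$ for $s<T$. By \eqref{cons} and the Neumann condition, the reflection term vanishes. Letting $s\to T$, we get from \eqref{cons} and \eqref{neu}
\[
\E\,G(\mu_T^N)-U(t,\mu_x)=\frac1{2N}\sum_l\E\int_t^T\!\!\int D^2_{\mu\mu}U(s,\mu_s^N)(y,y)[\sigma_0^l(y),\sigma_0^l(y)]\,\mu^N_s(dy)\,ds .
\]
The bound \eqref{bound} is integrable in time, and the result follows.
\end{proof}

\begin{thebibliography}{99}\small
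\bibitem{Ba93} G. Barles, Fully nonlinear Neumann type boundary conditions for second-order elliptic and parabolic equations, \emph{J. Differential Equations} 106 (1993).
\bibitem{Ba99} G. Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, \emph{J. Differential Equations} 154 (1999).
\bibitem{BP} G. Barles, B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987).
\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He, X. Zhang, A comparison principle for Wasserstein PDEs with state- and law-dependent common noise, arXiv:2606.04377.
\bibitem{BEZ} E. Bayraktar, I. Ekren, X. Zhang, Comparison of viscosity solutions for a class of second-order PDEs on the Wasserstein space, \emph{Comm. Partial Differential Equations} 50 (2025).
\bibitem{BL} C. Bertucci, P.-L. Lions, Non-linear Stegall's lemma and general Hamilton--Jacobi--Bellman equations on Wasserstein spaces, arXiv:2606.31297.
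\bibitem{BoP} J. Borwein, D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, \emph{Trans. Amer. Math. Soc.} 303 (1987).
\bibitem{BCCH} Ph. Briand, P. Cardaliaguet, P.-\'E. Chaudru de Raynal, Y. Hu, Forward and backward stochastic differential equations with normal constraints in law, \emph{Stochastic Process. Appl.} 130 (2020); arXiv:1903.01114.
\bibitem{BCGL} Ph. Briand, P.-\'E. Chaudru de Raynal, A. Guillin, C. Labart, Particles systems and numerical schemes for mean reflected stochastic differential equations, \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{BEH} Ph. Briand, R. Elie, Y. Hu, BSDEs with mean reflection, \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I, II}, Springer, 2018.
\bibitem{CeD} A. Cecchin, F. Delarue, Weak solutions to the master equation of potential mean field games, arXiv:2204.04315.
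\bibitem{CST} J.-F. Chassagneux, \L. Szpruch, A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham, M. Rosestolato, Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions, \emph{Trans. Amer. Math. Soc.} 377 (2024).
\bibitem{CIL} M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{CM} D. Crisan, E. McMurray, Smoothing properties of McKean--Vlasov SDEs, \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{Da} S. Daudin, Optimal control of the Fokker--Planck equation under state constraints in the Wasserstein space, arXiv:2109.14978.
\bibitem{DJS} S. Daudin, J. Jackson, B. Seeger, Well-posedness of Hamilton--Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise, arXiv:2312.02324.
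\bibitem{DT} F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, arXiv:2104.14973.
\bibitem{GM} W. Gangbo, A. M\'esz\'aros, Global well-posedness of master equations for deterministic displacement convex potential mean field games, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{Is91} H. Ishii, Fully nonlinear oblique derivative problems for nonlinear second-order elliptic PDEs, \emph{Duke Math. J.} 62 (1991).
\bibitem{Kr} N. V. Krylov, Quasiderivatives for solutions of It\^o's stochastic equations and their applications, in \emph{Stochastic Analysis and Related Topics (Oslo, 1992)}, Gordon and Breach, 1993.
\bibitem{Li85} P.-L. Lions, Neumann type boundary conditions for Hamilton--Jacobi equations, \emph{Duke Math. J.} 52 (1985).
\bibitem{Li89} P.-L. Lions, Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions III, \emph{J. Funct. Anal.} 86 (1989).
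\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964).
\bibitem{Zh} W. Zhou, Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations, arXiv:1112.5689.
\end{thebibliography}
\end{document}
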